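# Multi-bubble dynamics for the non-radial energy-critical heat equation beyond non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study global multi-bubble solutions of the energy-critical heat equation in dimensions $N\ge7$, without symmetry. Kim and Merle classified the non-colliding dynamics for totally non-degenerate configurations and for certain minimally degenerate ones. We allow degeneracy of any kind, provided the solution does not approach an exact equilibrium of the formal modulation system. We prove that there are three regimes and that the renormalized scales converge in each of them. The exceptional equilibria require at least six bubbles, so the non-colliding classification is complete up to five bubbles. For two bubbles, and for any number of bubbles of equal sign, we also remove all assumptions on scales and centers. As a consequence, every global nonnegative $\dot H^1$-solution converges to zero or to a single ground state.

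## 1. Introduction

Let $N\ge7$. We study global solutions in $\dot H^1=\dot H^1(\mathbb R^N)$ of
$$\partial_tu=\Delta u+f(u),\qquad f(u)=|u|^{p-1}u,\quad p=\tfrac{N+2}{N-2}.\tag{NLH}$$
The energy $E[u]=\int(\frac12|\nabla u|^2-\frac1{p+1}|u|^{p+1})$ satisfies $\frac d{dt}E[u]=-\|\partial_tu\|_{L^2}^2$. It is invariant under
$$\psi\mapsto\psi_{\lambda,z}=\lambda^{-D}\psi\big(\tfrac{\cdot-z}{\lambda}\big),\qquad D=\tfrac{N-2}2 .$$
By [CGS], the positive stationary solutions are exactly the functions $W_{\lambda,z}$, where $W(x)=(1+\frac{|x|^2}{N(N-2)})^{-D}$.

The flow near $W$ was classified by Collot, Merle and Raphaël [CMR], and the radial $\dot H^1$-bounded dynamics by Kim and Merle [KM0]. Radial results in lower dimensions are in [K, JK]. Without symmetry, Aryan [A] proved that $\dot H^1$-bounded solutions decompose into stationary solutions along a subsequence of any sequence of times; see also Ishiwata [I]. These decompositions do not say how many bubbles occur or how they move.

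**Definition 1.1.** For signs $\iota_i$, scales $\lambda_i>0$ and centers $z_i\in\mathbb R^N$, $1\le i\le J$, put
$$\mathcal W=\sum_i\iota_iW_{\lambda_i,z_i},\qquad R_{ij}=\frac{\max\{\lambda_i,\lambda_j,|z_i-z_j|\}}{\sqrt{\lambda_i\lambda_j}},\qquad R_i=\min_{j\ne i}R_{ij},\qquad R=\min_iR_i.$$
A *$W$-bubbling sequence* of a global solution $u$ consists of fixed signs, times $t_n\to\infty$ and parameters $(\vec\lambda_n,\vec z_n)$ along which $\|u(t_n)-\mathcal W\|_{\dot H^1}+R^{-1}\to0$.

**Assumption 1.2** ([KM, Assumption 1.3]). We are given $J\ge2$, signs $\iota_i$ and distinct points $z_i^*$. The global solution $u$ has a $W$-bubbling sequence with these signs such that $|\vec\lambda_n|\lesssim1$ and $\vec z_n\to\vec z^*$. We call every such sequence *admissible*.

Define
$$\kappa_0=\frac{D\int W^p}{\|\Lambda W\|_{L^2}^2},\qquad\kappa_1=\frac{2D\int W^p}{\|\partial_1W\|_{L^2}^2},\qquad A_{ij}[\vec z]=\mathbf 1_{i\ne j}\frac{\kappa_0(N(N-2))^D\iota_i\iota_j}{|z_i-z_j|^{N-2}},$$
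where $\Lambda=x\cdot\nabla+D$, and let $A^*=A[\vec z^*]$. Small, separated bubbles formally obey
$$\dot\lambda_i=\lambda_i^{D-1}\sum_jA_{ij}[\vec z]\lambda_j^D,\qquad\dot z_i=\frac{\kappa_1}{\kappa_0}\sum_{j\ne i}A_{ij}[\vec z]\lambda_i^D\lambda_j^D\frac{z_j-z_i}{|z_j-z_i|^2}.\tag{1.1}$$

The closest earlier work is that of Kim and Merle [KM]. Their Theorem 1.5 states that regime (I) below holds if one scale dominates all the others along an admissible sequence. Otherwise their Theorem 1.7 covers two kinds of configurations. Call a set $\mathcal I$ of at least two indices *degenerate* if the submatrix $A^*_{\mathcal I}$ has a nonzero nonnegative kernel vector.

- If no set is degenerate, then $t^{1/(N-4)}\vec\lambda(t)$ approaches a connected component of an explicit set.
- If only the full set is degenerate, and the velocities $\dot z_i$ in (1.1) do not all vanish on the kernel vector, then $t^{1/(N-3)}\vec\lambda(t)$ has a positive limit.

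This settles $J\le4$ under Assumption 1.2. General degenerate configurations, and nonnegative solutions outside Assumption 1.2, are left open in [KM]. For a related rigidity problem for the wave equation, see [JZZ].

### 1.1. Main results

For $\ell\in[0,\infty)^J$, set
$$b_i(\ell)=\sum_jA^*_{ij}\ell_j^D,\qquad V_i(\ell)=\sum_{j\ne i}A_{ij}^*\ell_i^D\ell_j^D\frac{z_j^*-z_i^*}{|z_j^*-z_i^*|^2}.$$

**Definition 1.3.** A vector $\ell\ne0$ is an *equilibrium* if $\ell_ib_i(\ell)=0$ and $V_i(\ell)=0$ for all $i$, that is, if $(\ell,\vec z^*)$ is a rest point of (1.1). An equilibrium is *balanced* if it has at least two nonzero entries.

**Theorem 1.4.** *Let $u$ satisfy Assumption 1.2. Suppose that there is no admissible sequence along which $\vec\lambda_n/|\vec\lambda_n|$ converges to a balanced vector. Then there are continuous parameters with*
$$\Big\|u(t)-\sum_i\iota_iW_{\lambda_i(t),z_i(t)}\Big\|_{\dot H^1}+|\vec z(t)-\vec z^*|\to0\quad\text{as }t\to\infty,\tag{1.2}$$
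*and one of the following holds.*

**(I)** *For some $i_0$, $\lambda_{i_0}\to\lambda^*\in(0,\infty)$. For $i\ne i_0$, we have $\iota_i=-\iota_{i_0}$ and*
$$\lambda_i(t)\sim\big\{\tfrac{N-6}2\kappa_0W_{\lambda^*,z_{i_0}^*}(z_i^*)\,t\big\}^{-2/(N-6)}.$$

**(II)** *The vector $t^{1/(N-4)}\vec\lambda(t)$ converges to some $\ell\in(0,\infty)^J$, and $\ell_i^{2-D}=-(N-4)b_i(\ell)$ for all $i$.*

**(III)** *The vector $t^{1/(N-3)}\vec\lambda(t)$ converges to some $\ell\in[0,\infty)^J\setminus\{0\}$ with*
$$b_i(\ell)\le0,\qquad\ell_ib_i(\ell)=0,\qquad|\ell|^2=\tfrac{\kappa_1}{\kappa_0}(2N-4)(N-3)^2\sum_i|V_i(\ell)|^2.\tag{1.3}$$
*Moreover, for every $i$,*
$$t^{\frac1{N-3}}(z_i(t)-z_i^*)\to-(N-3)\tfrac{\kappa_1}{\kappa_0}V_i(\ell),\tag{1.4}$$
$$t^{\frac{N-4}{(N-3)(N-6)}}\lambda_i(t)\to\Big\{\tfrac{(N-3)(N-6)}{N-4}|b_i(\ell)|\Big\}^{-\frac2{N-6}}\in(0,\infty].\tag{1.5}$$

**Corollary 1.5.** *If $J\le5$, the conclusion of Theorem 1.4 holds under Assumption 1.2 alone. In regime (III) we have $J\ge4$, and either all $\ell_i$ are positive, or $J=5$ and exactly one entry, say $\ell_5$, vanishes. In the latter case, for some $C>0$,*
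$$\lambda_5(t)\sim Ct^{-\frac{N-4}{(N-3)(N-6)}}\quad\text{if }b_5(\ell)\ne0,\qquad\lambda_5(t)\sim Ct^{-\frac1{N-4}}\quad\text{if }b_5(\ell)=0.$$

The next theorem assumes nothing about scales or centers. A priori, the bubbles may collide, form towers or escape to infinity.

**Theorem 1.6.** *Let $u$ be a global solution having a $W$-bubbling sequence with $J\ge2$.*

1. *The signs $\iota_i$ are not all equal.*
2. *If $J=2$, then (1.2) holds for some points $z_1^*,z_2^*$, possibly equal. Either (I) holds, or $z_1^*\ne z_2^*$ and (II) holds.*

**Corollary 1.7.** *Every global nonnegative $\dot H^1$-solution converges in $\dot H^1$ to $0$ or to some $W_{\lambda^*,z^*}$.*

*Remark 1.8 (Comparison with [KM]).* No balanced vector exists under either hypothesis of [KM, Theorem 1.7]. Under the first, (1.3) rules out (III), and (II) improves convergence to a set into convergence to a point. Under the second, pairing $(b_i)$ with the kernel vector rules out (II), and (1.3) determines $\ell$. So Theorem 1.4 contains that result. It also allows proper degenerate subsets and kernels of any dimension. The exponent in (1.5) was predicted for a five-bubble example in [KM, Remark 1.11].

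*Remark 1.9 (What is not proved).* We do not know whether balanced vectors exist for some $J\ge6$; Proposition 3.1 gives a necessary condition. If $J\ge6$ and $\ell_i=b_i(\ell)=0$ in (III), we only locate $\lambda_i$ strictly between the two rates in (III). We classify solutions and do not construct new ones. Regime (I) of Theorem 1.4 is quoted from [KM].

*Remark 1.10 (Nonnegative solutions).* Corollary 1.7 gives, for non-radial data and $N\ge7$, the stabilization of the scale predicted by Fila and King [FK]. It is the global counterpart of the exclusion of type II blow-up by Wang and Wei [WW]. Lower dimensions behave differently; see [HZ] and its references.

### 1.2. Notation

We put $m=N-2=2D\ge5$, and $a\sim b$ means $a/b\to1$. As in [KM], we write
$$\psi_{;i}=\iota_i\psi_{\lambda_i,z_i},\qquad\Psi=f(\mathcal W)-\sum_if(W_{;i}),\qquad f(a,b)=\min\{|a|^{p-1}|b|,|a||b|^{p-1}\}.$$
Let $\mathcal V_0=\Lambda W$ and $\mathcal V_a=\partial_aW$ for $1\le a\le N$. Let $\mathcal Y$ be the normalized positive eigenfunction of $\Delta+f'(W)$. Set $\mathcal Z_a=\mathcal V_a/\|\mathcal V_a\|_{L^2}^2$ for $a\ge1$, and fix a radial $\mathcal Z_0\in C_c^\infty$ with $\langle\mathcal Z_0,\Lambda W\rangle=1$ and $\langle\mathcal Z_0,\mathcal Y\rangle=0$. Finally, let $\mathcal T(w)=\Delta w+f(w)$ and
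$$Q_{ij}^a=-\frac{\langle\mathcal V_{a;i},f'(W_{;i})W_{;j}\rangle}{\|\mathcal V_a\|_{L^2}^2},\qquad Q_i^a=\sum_{j\ne i}Q_{ij}^a,\qquad S=\sum_i\lambda_i^{-2}R_i^{-m}.$$
The letter $L$ denotes a nonnegative function of $t$ that is integrable near $+\infty$. It may change from line to line.

### 1.3. Strategy of the proof and organization of the paper

**Step 1** (Section 2). We subtract a small solution carrying the tail of the data, so that the rest lies in $L^2$. Splittings of this kind are used in [GIP, GR]. An $L^2$-estimate then gives polynomial decay of the dissipation, where [KM] uses only its integrability. The modulation computation follows [CMR, KM], but it is carried out with collisions allowed.

**Step 2** (Section 3). A rank argument shows that balanced vectors have at least six nonzero entries.

**Step 3** (Section 4). System (1.1) is the gradient flow of a function $H$ that is homogeneous in the scales. The quotient $H/|\vec\lambda|^m$ is almost decreasing. This traps the centers, and the limit of the quotient separates (II) from (III).

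**Step 4** (Section 5). We prove convergence in self-similar variables by a Łojasiewicz inequality. Steps 3 and 4 are inspired by the proof of Thom's gradient conjecture [KMP]; see [CH] for evolution equations and [HT] for decaying perturbations.

**Step 5** (Section 6). For equal signs, the product of the scales grows too fast to be compatible with the decay from Step 1. The use of geometric weights on ordered scales there goes back to Bahri [B].

## 2. Modulation near multi-bubbles

In this section $R$ is large, and collisions are allowed.

### 2.1. Static estimates

We quote two groups of time-independent results.

**Proposition 2.1** ([KM, Lemmas 2.1, 2.3–2.5, and the proof of Lemma 7.5]). *We have*
$$\Big|f\big(\textstyle\sum a_i\big)-\sum f(a_i)\Big|\lesssim\sum_{i\ne j}f(a_i,a_j),\qquad|a\{f(a+b+c)-f(a+b)-f'(a)c\}|\lesssim(f(a,b)+f(a,c))|c|.\tag{2.1}$$
*For $i\ne j$ and $0<s\ne N/m$,*
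$$\int|W_{;i}W_{;j}|\lesssim\lambda_i\lambda_jR_{ij}^{4-N},\qquad\int_{|W_{;j}|\le|W_{;i}|}|W_{;i}|^{p+1-s}|W_{;j}|^s\lesssim_sR_{ij}^{-\min\{N,ms\}},\tag{2.2}$$
$$\|f(W_{;i},W_{;j})\|_{L^{\frac{2N}{N+2}}}\lesssim R_{ij}^{-\frac{N+2}2},\qquad\|f(W_{;i},W_{;j})\|_{L^{\frac{2N}{N+4}}}\lesssim\lambda_iR_{ij}^{-\frac{N-1}2}.\tag{2.3}$$
*Moreover, $|Q^a_{ij}|\lesssim R_{ij}^{-m}$. Up to an error $O(R_{ij}^{-N}\log R_{ij})$,*
$$\iota_i\iota_jQ_{ij}^0=\begin{cases}\kappa_0(\lambda_i/\lambda_j)^DW\big(\frac{z_i-z_j}{\lambda_j}\big)&\text{if }\lambda_i\le\lambda_j,\\[2pt]-\frac{\kappa_0}D(\lambda_j/\lambda_i)^D\Lambda W\big(\frac{z_i-z_j}{\lambda_i}\big)&\text{if }\lambda_i\ge\lambda_j.\end{cases}\tag{2.4}$$
*If $|z_i-z_j|\simeq1$ and $|\vec\lambda|$ is small, then up to an error $O(\lambda_i^2|\vec\lambda|^{m-1/2})$,*
$$Q_{ij}^0=A_{ij}[\vec z]\lambda_i^D\lambda_j^D,\qquad Q_{ij}^a=\frac{\kappa_1}{\kappa_0}A_{ij}[\vec z]\lambda_i^{D+1}\lambda_j^D\frac{z_j^a-z_i^a}{|z_j-z_i|^2}\quad(a\ge1).\tag{2.5}$$

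Since $|\Lambda W|\le DW$ everywhere and $\Lambda W\sim-DW$ at infinity, (2.4) implies
$$\iota_i\iota_jQ_{ij}^0\simeq R_{ij}^{-m}\ \text{ if }\lambda_i\le2\lambda_j,\qquad|Q_{ji}^0|\le\tfrac32|Q_{ij}^0|\ \text{ if }\lambda_i\le\lambda_j.\tag{2.6}$$

**Proposition 2.2** ([KM, Propositions 2.2, 2.8, 3.5 and Lemmas 3.2, 3.4]). *A function $w$ sufficiently close in $\dot H^1$ to a multi-bubble with large $R$ has a decomposition*
$$w=\mathcal W+g,\qquad\langle\mathcal Z_{a;i},g\rangle=0\ \text{ for all }a,i,$$
*with $\|g\|_{\dot H^1}+R^{-1}$ small, unique up to permutation. The norm $\|g\|_{\dot H^1}$ and the relative change of parameters tend to zero with the initial distance and $R^{-1}$. Along a $C^1$ curve the parameters can be chosen $C^1$. We have*
$$\int(|\nabla g|^2-f'(\mathcal W)g^2)\ge c\|g\|_{\dot H^1}^2-C\sum_i\langle\lambda_i^{-2}\mathcal Y_{;i},g\rangle^2.\tag{2.7}$$
*If also $w\in\dot H^2$, then $g=\widetilde U+g'$ with*
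$$\|\widetilde U\|_{\dot H^1}\lesssim R^{-\frac{N+2}2},\qquad\|\widetilde U\|_{\dot H^2}\lesssim\sum_i\lambda_i^{-1}R_i^{-\frac{N+2}2},\qquad\|g'\|_{\dot H^2}\lesssim\|\mathcal T(w)\|_{L^2}.\tag{2.8}$$

We need an interaction estimate that keeps the full power $R_i^{-m}$.

**Lemma 2.3.** *We have*
$$\langle\mathcal V_{a;i},\Psi\rangle=-\|\mathcal V_a\|_{L^2}^2Q_i^a+O(R^{-3/2}R_i^{-m}),\tag{2.9}$$
$$E[\mathcal W]-JE[W]=-\frac12\sum_{i\ne j}\int f(W_{;i})W_{;j}+O(R^{-N}),\qquad\text{where }\int|W_{;i}|^p|W_{;j}|\simeq R_{ij}^{-m}.\tag{2.10}$$

*Proof.* Let $M_{ij}=\min\{|W_{;i}|^p|W_{;j}|,|W_{;i}||W_{;j}|^p\}$. By (2.2), $\int M_{ij}\lesssim R_{ij}^{-N}$. Expanding at each point around the largest bubble gives
$$|W_{;i}|\Big|\Psi-f'(W_{;i})\sum_{j\ne i}W_{;j}\Big|\lesssim\sum_{j\ne i}M_{ij}+\sum_{j,k}\mathbf 1_{|W_{;j}|\ge|W_{;k}|\ge|W_{;i}|}|W_{;j}|^{p-1}|W_{;k}||W_{;i}|,$$
where $i,j,k$ are distinct in the last sum. Apply Hölder's inequality for the measure $|W_{;j}|^{p+1}dx$, with exponent $\frac{2N}3$ on $|W_{;k}/W_{;j}|$ and exponent $\frac{2N}{2N-3}<\frac Nm$ on $|W_{;i}/W_{;j}|$. By (2.2), each triple term has integral $O(R_{jk}^{-3/2}R_{ij}^{-m})$. Since $|\mathcal V_a|\lesssim W$, this proves (2.9).

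The expansion (2.10) is classical [B]. It follows from $\int\nabla W_{;i}\cdot\nabla W_{;j}=\int f(W_{;i})W_{;j}$ and the pointwise bound
$$\Big||\mathcal W|^{p+1}-\sum_i|W_{;i}|^{p+1}-(p+1)\sum_{i\ne j}f(W_{;i})W_{;j}\Big|\lesssim\sum_{i\ne j}M_{ij}.\qquad\square$$

We will use the Hardy and Rellich inequalities together with $|W_{;i}|^{p-1}\lesssim\lambda_i^k|x-z_i|^{-2-k}$ for $k=0,1,2$. As $N\ge7$, these inequalities also give
$$\lambda_i^{-2}|\langle\psi_{;i},g\rangle|\lesssim\begin{cases}\|g\|_{\dot H^1}&\text{if }|\psi|\lesssim\langle x\rangle^{2-N},\\\lambda_i\|g\|_{\dot H^2}&\text{if }|\psi|\lesssim\langle x\rangle^{1-N}.\end{cases}\tag{2.11}$$

### 2.2. Removal of the tail

Let $u$ be a global solution with energy bounded below, so that $\partial_tu\in L^2_tL^2_x$. This holds whenever $u$ has a $W$-bubbling sequence, and then $E[u(t)]\to JE[W]$.

Let $v$ solve (NLH) with data $v_0=(1-\chi)u(0)$, where $\chi\in C_c^\infty$ is a standard cutoff to a large ball. Then $\|v_0\|_{\dot H^1}$ is as small as we wish. By the standard small data theory [We, BC], $v$ is global, $v(t)\to0$ in $\dot H^1$, and
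$$\|v(t)\|_{L^s}\lesssim\|v_0\|_{\dot H^1}t^{-\frac12(D-\frac Ns)},\qquad p+1\le s\le\infty.\tag{2.12}$$
The function $w=u-v$ has the same bubbling sequences as $u$. It solves
$$\partial_tw=\mathcal T(w)+\mathcal F,\qquad\mathcal F=f(w+v)-f(w)-f(v)=O(f(w,v)).$$
By (2.12) with $s=\infty$, we can choose $\chi$ so that $|\mathcal F|\le\eta t^{-1}|w|$. The small constant $\eta=\eta(N,J)$ is fixed in Proposition 2.6.

Since $w(0)\in L^2$ and $\partial_tw\in L^2_tL^2_x$, the function $\phi(t)=\|w(t)\|_{L^2}$ is finite and is $o(\sqrt t)$. Integration by parts and the Cauchy–Schwarz inequality give, for $\nu>0$,
$$\int_{t_1}^{t_2}t^{-1-\nu}\phi^2\le\frac2\nu t_1^{-\nu}\phi(t_1)^2+\frac4{\nu^2}\int_{t_1}^{t_2}t^{1-\nu}\|\partial_tw\|_{L^2}^2.\tag{2.13}$$
Taking $\nu=1$, we see that
$$\mathfrak d(t)=\|\partial_tw\|_{L^2}+\|\mathcal F\|_{L^2}\quad\text{satisfies}\quad\|\mathcal T(w)\|_{L^2}\le\mathfrak d,\qquad\int_1^\infty\mathfrak d^2<\infty .$$
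From now on we decompose $w$, rather than $u$, by Proposition 2.2. By (2.8),
$$\|g\|_{\dot H^2}\lesssim\mathfrak d+R^{-2}S^{1/2}.\tag{2.14}$$
Also $\langle w,f(W_{;i})\rangle\simeq1$ and $\|f(W_{;i})\|_{L^2}\simeq\lambda_i^{-1}$, so
$$|\vec\lambda|+\|g\|_{L^2}\lesssim\phi=o(\sqrt t).\tag{2.15}$$

### 2.3. Modulation estimates

Following the correction in [KM, Lemma 3.10], define
$$\theta_i=\frac{\langle\lambda_i^{-2}\mathcal V_{0;i},g\rangle}{\|\Lambda W\|_{L^2}^2},\qquad\zeta_i=\lambda_i\big(1+(D-2)\theta_i\big)^{-\frac1{D-2}}.$$
Splitting the integral at $|x-z_i|=K\lambda_i$ gives $|\theta_i|\lesssim K^{1/2}\lambda_i\|g\|_{\dot H^2}+K^{-1/2}\|g\|_{\dot H^1}$ for all $K>0$. Together with (2.11), this yields
$$|\theta_i|\lesssim\min\big\{\|g\|_{\dot H^1},(\lambda_i\|g\|_{\dot H^2})^{1/2}\big\}.\tag{2.16}$$

**Proposition 2.4.** *While $\|g\|_{\dot H^1}+R^{-1}$ is small, we have*
$$|\dot\lambda_i|+|\dot z_i|+\|\partial_tg\|_{L^2}\lesssim\mathfrak d,\qquad|Q_i^a|\lesssim\lambda_i\mathfrak d+R^{-m-3/2},\tag{2.17}$$
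$$\frac{\dot\zeta_i}{\zeta_i}=\frac{\lambda_i^{-2}Q_i^0}{1+(D-2)\theta_i}+O(\mathfrak e_i),\qquad\frac{\dot z_i^a}{\lambda_i}=\lambda_i^{-2}Q_i^a+O(\mathfrak e_i)\quad(a\ge1),\tag{2.18}$$
*where*
$$\mathfrak e_i=\mathfrak d^2+(S/R)^{1/2}\mathfrak d+R^{-3/2}S+t^{-1}(\lambda_i/\sqrt t)^{9/20}.$$

*Proof.* With $z_j^0=\lambda_j$, we have $\partial_tg=\partial_tw+\sum_{b,j}\lambda_j^{-1}\dot z_j^b\mathcal V_{b;j}$. Differentiating $\langle\lambda_i^{-1}\mathcal Z_{a;i},g\rangle=0$ gives a linear system for the $\dot z_j^b$ with right side $O(\mathfrak d)$. By (2.2) and (2.11), its matrix is the identity up to $O(R^{4-N}+\|g\|_{\dot H^1})$. This proves the first bound in (2.17).

Next, the identity $\Delta\mathcal V_{a;i}=-f'(W_{;i})\mathcal V_{a;i}$, (2.1) and (2.9) give
$$\big|\langle\mathcal V_{a;i},\mathcal T(w)\rangle+\|\mathcal V_a\|_{L^2}^2Q_i^a\big|\lesssim R^{-3/2}R_i^{-m}+\int\Big(\sum_{j\ne i}f(W_{;i},W_{;j})|g|+|W_{;i}|^{p-1}g^2\Big).\tag{2.19}$$
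Writing $g=\widetilde U+g'$ and using (2.3) and (2.8), we bound the integral by $C(R^{-N-2}+\lambda_i\mathfrak d)$. Since $\|\mathcal V_{a;i}\|_{L^2}\simeq\lambda_i$, the second bound in (2.17) follows. The integral is also
$$\lesssim\lambda_iR_i^{-(N-1)/2}\|g\|_{\dot H^2}+\lambda_i^2\|g\|_{\dot H^2}^2 .$$
By (2.14), the right side of (2.19) is therefore $O(\lambda_i^2\mathfrak e_i)$.

For the forcing term, let $\sigma=\frac9{20}<D-2$, $N/s_1=D+2+\sigma$ and $N/s_2=D-2-\sigma$. Then $W\in L^{s_1}$, and (2.12) gives
$$\lambda_i^{-2}|\langle\mathcal V_{a;i},\mathcal F\rangle|\lesssim\lambda_i^{-2}\|W_{;i}\|_{L^{s_1}}\|w\|_{L^{p+1}}^{p-1}\|v\|_{L^{s_2}}\lesssim\lambda_i^\sigma t^{-1-\sigma/2}\le\mathfrak e_i .$$

Now differentiate $\langle\lambda_i^{-2}\mathcal V_{a;i},g\rangle$, which vanishes identically for $a\ge1$. By (2.2), the terms containing $\dot z_j^b$ with $j\ne i$ are $O(\lambda_i^{-1}R_i^{4-N}\mathfrak d)$. This is $O((S/R)^{1/2}\mathfrak d)$ because $N-4\ge\frac{N-1}2$.

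When the derivative falls on the test function, it produces the profiles $-(\Lambda+2)\mathcal V_a$ and $-\nabla\mathcal V_a$. These are all $O(\langle x\rangle^{1-N})$, except for
$$-(\Lambda+2)\Lambda W=(D-2)\Lambda W+O(\langle x\rangle^{-N}).$$
By (2.11), the parts of size $O(\langle x\rangle^{1-N})$ contribute $O(\mathfrak d\|g\|_{\dot H^2})=O(\mathfrak e_i)$. For $a\ge1$ we obtain (2.18). For $a=0$ we obtain
$$\dot\theta_i=(1+(D-2)\theta_i)\frac{\dot\lambda_i}{\lambda_i}-\lambda_i^{-2}Q_i^0+O(\mathfrak e_i),$$
which is the equation for $\zeta_i$. $\square$

### 2.4. Control of the remainder and decay of the dissipation

The next lemma is the energy argument of [KM], applied to $w$.

**Lemma 2.5.** *Let $t_n$ be the times of a $W$-bubbling sequence. Suppose that $\|g\|_{\dot H^1}$ stays below a small constant on $[t_n,T_n)$, and that $\sup_{[t_n,T_n)}R^{-1}\to0$. Then $\sup_{[t_n,T_n)}\|g\|_{\dot H^1}\to0$.*

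*Proof.* Let $a_i=\langle\lambda_i^{-2}\mathcal Y_{;i},g\rangle$. By (2.8), (2.11) and (2.17), we have $|a_i|\le\delta_n+C\lambda_i\mathfrak d$ with constants $\delta_n\to0$, and $|\dot a_i|\lesssim\mathfrak d/\lambda_i$. Hence $|\frac d{dt}(|a_i|-\delta_n)_+^2|\lesssim\mathfrak d^2$, so $a_i\to0$ uniformly on $[t_n,T_n)$. Since $v\to0$, also $E[w]\to JE[W]$ uniformly there. Now insert (2.3), (2.7) and (2.10) into
$$E[w]=E[\mathcal W]-\langle\Psi,g\rangle+\frac12\int(|\nabla g|^2-f'(\mathcal W)g^2)+O(\|g\|_{\dot H^1}^{p+1}).\tag{2.20}$$
The claim follows. $\square$

**Proposition 2.6 (Decay of the dissipation).** *Let $\nu=\frac1{4NJ}$, and let $\eta$ be small depending on $N$ and $J$. Suppose that $\|g\|_{\dot H^1}+R^{-1}\to0$ as $t\to\infty$. Suppose also that either $\int^\infty R^{-m}dt<\infty$ or all signs are equal. Then*
$$\int^\infty t^{1-\nu}\mathfrak d^2\,dt<\infty,\qquad|\vec\lambda|+|\vec z|\lesssim t^{\nu/2}.\tag{2.21}$$

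*Proof.* Constants in the differential inequalities below depend only on $N$ and $J$. We start from
$$\tfrac12\tfrac d{dt}\|g\|_{L^2}^2+\|g\|_{\dot H^1}^2=\langle f(\mathcal W+g)-f(\mathcal W)+\Psi-\partial_t\mathcal W+\mathcal F,g\rangle.$$
By (2.8),
$$|\langle f(\mathcal W+g)-f(\mathcal W),g\rangle|\lesssim\sum_i\int|W_{;i}|^{p-1}g^2+\|g\|_{\dot H^1}^{p+1}\lesssim R^{-N-2}+|\vec\lambda|^2\mathfrak d^2+o(\|g\|_{\dot H^1}^2).$$
Since $W\in L^{2N/(N+2)}$, the norm of $\Psi-\partial_t\mathcal W$ in that space is $O(R^{-(N+2)/2}+|\vec\lambda|\mathfrak d)$. Using (2.15), we get for large $t$
$$\tfrac d{dt}\|g\|_{L^2}^2+\|g\|_{\dot H^1}^2\le CR^{-N-2}+C\eta\big(t\|\partial_tw\|_{L^2}^2+t^{-1}\phi^2\big).\tag{2.22}$$

Let $\mathcal E(t)=\int_t^\infty\|\partial_tw\|_{L^2}^2$. We have $\frac d{dt}E[w]=-\|\partial_tw\|_{L^2}^2+\langle\mathcal F,\partial_tw\rangle$. Integrating this, and applying (2.13) with exponent $1$, gives
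$$E[w]-JE[W]\ge\tfrac12\mathcal E-\tfrac12\int_t^\infty\|\mathcal F\|_{L^2}^2\ge\tfrac14\mathcal E-\eta^2t^{-1}\phi^2.$$
By (2.20), $E[w]\le E[\mathcal W]+C\|g\|_{\dot H^1}^2+CR^{-N-2}$. Combining these with (2.22),
$$\mathcal E+C_1\tfrac d{dt}\|g\|_{L^2}^2\le4\big(E[\mathcal W]-JE[W]+C_2R^{-N-2}\big)_++C_2\eta\big(t\|\partial_tw\|_{L^2}^2+t^{-1}\phi^2\big).$$
By (2.10), the first term on the right is integrable under the first hypothesis. Under the second, it vanishes for large $t$.

Multiply by $t^{-\nu}$, integrate over $[t_0,T]$, and put $X=\int_{t_0}^Tt^{1-\nu}\|\partial_tw\|_{L^2}^2$. By Fubini's theorem, $\int_{t_0}^Tt^{-\nu}\mathcal E\ge X-O(1)$. After an integration by parts, the derivative term is bounded below independently of $T$. By (2.13), the right side is at most $O(1)+C\eta\nu^{-2}X$. So $X$ is bounded if $\eta\ll\nu^2$.

Applying (2.13) once more gives $\int^\infty t^{1-\nu}\|\mathcal F\|_{L^2}^2<\infty$. The bound on the parameters follows from (2.17) and the Cauchy–Schwarz inequality. $\square$

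## 3. Some facts about balanced vectors

**Proposition 3.1.** *Let $\ell$ be balanced, with support $\mathcal I$. Then $|\mathcal I|\ge6$, and the vectors $P_i=(1,z_i^*,|z_i^*|^2)$, $i\in\mathcal I$, span a space of dimension at most $|\mathcal I|-2$.*

*Proof.* All indices lie in $\mathcal I$, and we drop the stars. Put $a_i=\iota_i\ell_i^D\ne0$ and $K_{ij}=|z_i-z_j|^{-N}$. Define a nonzero symmetric matrix by $B_{ij}=a_ia_jK_{ij}$ for $i\ne j$, and $B_{ii}=-\sum_{j\ne i}B_{ij}$. The equilibrium equations read
$$\sum_jB_{ij}(z_j-z_i)=0,\qquad\sum_jB_{ij}|z_j-z_i|^2=0.$$
So the rows of $B$ belong to $\mathcal N=\{\gamma:\sum_j\gamma_jP_j=0\}$. Every $\gamma\in\mathcal N$ satisfies $\sum_j\gamma_j|z_i-z_j|^2=0$ for all $i$.

Suppose that $\mathcal N=\mathbb R\gamma$. Then $B$ is a multiple of $\gamma\gamma^T$, so $|z_i-z_j|^2=d_id_j$ for $i\ne j$ with some $d_i>0$. Hence $\sum_{j\ne i}\gamma_jd_j=0$ for every $i$, which forces $\gamma=0$. Thus $\dim\mathcal N\ge2$, which is the second assertion.

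Any three of the $P_i$ are independent, because their matrix of squared distances is invertible. So $|\mathcal I|\ge5$. Suppose that $|\mathcal I|=5$. Then the $P_i$ span a three-dimensional space, and the points lie on a line or a circle.

In the case of a circle, move the origin to another point of it. Replace $z_i$, $a_i$ and $B_{ij}$ by $z_i/|z_i|^2$, $a_i|z_i|^{2-N}$ and $|z_i|^2|z_j|^2B_{ij}$. The formula for the off-diagonal entries and the relations $\sum_jB_{ij}P_j=0$ persist. We may therefore assume that the points are real numbers $x_1<\dots<x_5$.

Let $\Pi_j=\prod_{k\ne j}(x_j-x_k)$. The space $\mathcal N$ is spanned by $(1/\Pi_j)_j$ and $(x_j/\Pi_j)_j$. Hence $\Pi_i\Pi_jB_{ij}=(1,x_i)M(1,x_j)^T$ for a $2\times2$ matrix $M$. With $\alpha=\prod_{i\le4}a_i\Pi_i\ne0$, two minors of this identity give
$$\alpha(K_{13}K_{24}-K_{14}K_{23})=(x_2-x_1)(x_4-x_3)\det M,$$
$$\alpha(K_{12}K_{34}-K_{13}K_{24})=(x_4-x_1)(x_3-x_2)\det M.$$
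So the two differences on the left have the same sign. However,
$$(x_3-x_1)(x_4-x_2)=(x_2-x_1)(x_4-x_3)+(x_4-x_1)(x_3-x_2),$$
so the first difference is negative and the second is positive. This is a contradiction. $\square$

## 4. Continuous-in-time resolution and case separation

Let $u$ be as in Theorem 1.4. The unit equilibria form a compact set $\mathcal B$, consisting of the coordinate vectors and the unit balanced vectors. If $\vec\lambda_n/|\vec\lambda_n|$ tends to a coordinate vector along some admissible sequence, then [KM, Theorem 1.5] gives (1.2) and (I).

In Sections 4 and 5 we therefore assume that *no admissible sequence has $\vec\lambda_n/|\vec\lambda_n|$ approaching $\mathcal B$*. Along the given sequence the two largest scales are then comparable, so $R^{-1}\to0$ forces $|\vec\lambda_n|\to0$.

Decompose $w$ starting at $t_n$. Let $T_n\le\infty$ be the first time at which $\|g\|_{\dot H^1}+|\vec\lambda|+|\vec z-\vec z^*|$ reaches a small constant $\alpha$. There is $c_0>0$ such that, for all small $\alpha$ and all large $n$,
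$$\operatorname{dist}(\vec\lambda/|\vec\lambda|,\mathcal B)\ge c_0\quad\text{on }[t_n,T_n).\tag{4.1}$$
Otherwise, letting $\alpha,c_0\to0$ would produce an admissible sequence approaching $\mathcal B$. We fix $\alpha\ll c_0$.

### 4.1. Gradient structure

Set
$$y=\sqrt{2\kappa_0/\kappa_1}\,(\vec z-\vec z^*),\qquad H(\zeta,y)=-\frac1m\sum_{i,j}A_{ij}[\vec z]\zeta_i^D\zeta_j^D,\qquad r=|\zeta|,\qquad\omega=\zeta/r.$$
On $[t_n,T_n)$ we have $r\simeq|\vec\lambda|$, $R^{-1}\lesssim r$ and $S\lesssim r^{m-2}$. Hence $\mathfrak e_i\lesssim\mathfrak e$, where
$$\mathfrak e=\mathfrak d^2+r^{\frac{m-1}2}\mathfrak d+r^{m-\frac12}+t^{-1}(r/\sqrt t)^{9/20}.$$
By (2.16), (2.14) and $m\ge5$, we also have $r^{m-2}|\theta_i|\lesssim\|g\|_{\dot H^2}^2+r^{(4m-6)/3}\lesssim\mathfrak e$. Thus (2.18) and (2.5) become
$$\dot\zeta_i=-\partial_{\zeta_i}H(\zeta,y)+O(\zeta_i\mathfrak e),\qquad\dot y=-\nabla_yH(\zeta,y)+O(r\mathfrak e).\tag{4.2}$$

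Consider the continuous function $\sum_i\omega_i(|\partial_{\zeta_i}H|+|\nabla_{y_i}H|)(\omega,y)$ of a nonnegative unit vector $\omega$. At $y=0$ it vanishes exactly on $\mathcal B$. By (4.1) and compactness, on $[t_n,T_n)$,
$$\sum_i\omega_i\big(|\partial_{\zeta_i}H|+|\nabla_{y_i}H|\big)(\omega,y)\gtrsim1,\tag{4.3}$$
and the same holds with $\vec\lambda/|\vec\lambda|$ in place of $\omega$.

By (4.3), (2.5) and (2.17), we get $r^{m+1}\lesssim r\mathfrak d+r^{m+3/2}$, so $r^m\lesssim\mathfrak d$. It follows that $|\frac d{dt}|\vec\lambda|^{m+1}|\lesssim\mathfrak d^2$. With Lemma 2.5, we conclude that
$$\sup_{[t_n,T_n)}(r+\|g\|_{\dot H^1})\to0.\tag{4.4}$$
Choose $K(t)\to\infty$ with $\int^\infty K\mathfrak d^2<\infty$. Since $r^{(m-1)/2}\mathfrak d\le K\mathfrak d^2+r^{m-1}/K$, we obtain
$$\mathfrak e\le L+o(1)r^{m-1},\tag{4.5}$$
where $L$ is independent of $n$ and $o(1)$ is uniform on $[t_n,T_n)$.

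Now define
$$h=H(\omega,y),\qquad\Gamma^2=|\nabla_\zeta H(\omega,y)-mh\omega|^2+r^2|\nabla_yH(\omega,y)|^2.$$
Both are bounded. By homogeneity, (4.2) gives
$$\frac{\dot r}r=-mr^{m-2}h+O(\mathfrak e),\qquad\dot h=-r^{m-2}\Gamma^2+O(\Gamma\mathfrak e).\tag{4.6}$$
By (4.3), there is $c_1>0$ such that
$$|h|\le c_1\quad\Longrightarrow\quad\Gamma\ge c_1r.\tag{4.7}$$

### 4.2. Closing the bootstrap

**Proposition 4.1.** *We have $T_n=\infty$ for large $n$. Moreover, (1.2) holds, $r\to0$ and $\int^\infty r^m<\infty$.*

*Proof.* Let $X=\int_{t_n}^Tr^m$ for a finite $T\le T_n$, and fix $0<\delta<c_1/2$. Choose a $C^1$ function $\psi$ with $0\le\psi'\le1$, such that $\psi'=1$ on $[-\delta,\delta]$ and $\psi'=0$ outside $[-2\delta,2\delta]$. By (4.5)–(4.7),
$$\tfrac d{dt}\psi(h)\le-c\psi'(h)r^m+L,\qquad\tfrac d{dt}(r^2h)\le-2mr^mh^2+L+o(1)r^m.$$
The first inequality bounds the integral of $r^m$ over $\{|h|\le\delta\}$. The second, with (4.4), bounds it over $\{|h|>\delta\}$. Together they give
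$$X\le C\delta+o(1)+\delta^{-2}o(1)(1+X)\quad\text{as }n\to\infty,$$
uniformly in $T$. Since $\delta$ is arbitrary, $\int_{t_n}^{T_n}r^m\to0$.

As $|\dot y|\lesssim r^m+L$, it follows that $\sup_{[t_n,T_n)}|y|\to0$. With (4.4), this shows $T_n=\infty$. The curves started at different $t_n$ agree by uniqueness of the decomposition, and the remaining claims follow. $\square$

### 4.3. Case separation

By (4.5) and (4.6), $\dot h\le L+r^m$, which is integrable. Hence $h$ has a limit $h_\infty$. We absorb the integrable part of the error in (4.6) into a factor $\exp\int_t^\infty O(L)$. This produces $\hat r\sim r$ with
$$\tfrac d{dt}\log\hat r=-r^{m-2}(mh+o(r)),\qquad\text{so that}\qquad\tfrac d{dt}\hat r^{2-m}\to m(m-2)h_\infty.\tag{4.8}$$
Consequently $h_\infty\ge0$ and $r\gtrsim t^{-1/(m-2)}\ge t^{-1/3}$. We distinguish **Case 1**, $h_\infty>0$, and **Case 2**, $h_\infty=0$.

Proposition 2.6 applies because $R^{-m}\lesssim r^m$. Take $K=t^{1/4}$ in the derivation of (4.5). The lower bound on $r$ gives $t^{-1/4}\lesssim r^{3/4}$ and $t^{-1}(r/\sqrt t)^{9/20}\lesssim r^{m-2+9/8}$. With $k=t^{1/4}\mathfrak d^2$, we therefore have in both cases
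$$\mathfrak e\lesssim k+r^{m-\frac78},\qquad\int_t^\infty k\lesssim t^{-1/2}\lesssim r^{3/2},\qquad\int_t^\infty s^{1/4}k(s)\,ds\lesssim t^{-1/4}.\tag{4.9}$$

## 5. Proof of Theorem 1.4 and Corollary 1.5

### 5.1. Two lemmas on convergence

We use the Łojasiewicz inequality in the form given by Kurdyka [Ku]:

> If $F$ is semi-algebraic and $C^1$ on a bounded open set, and $a\in\mathbb R$, then there are $c>0$ and $\vartheta\in[\frac12,1)$ such that $|\nabla F|\ge c|F-a|^\vartheta$ wherever $|F-a|<c$.

No regularity at the boundary is required. The function $H$ is semi-algebraic because $D$ is rational.

**Lemma 5.1.** *Let $\Phi_0,\Phi_1$ be semi-algebraic $C^1$ functions on a bounded open set $\Omega$, bounded together with their gradients. Let $\beta,\gamma>0$ and $\varepsilon=e^{-\beta\tau}$. Let $P(\tau)\in\Omega$ be a $C^1$ curve, defined for large $\tau$, with $\Phi_0(P)=O(\varepsilon)$. Suppose that, for some $k_1\ge0$,*
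$$\big|P'+\nabla(\varepsilon^{-1}\Phi_0+\Phi_1)(P)\big|\lesssim k_1+e^{-\gamma\tau},\qquad\int_\tau^\infty\varepsilon^{-1}k_1\lesssim e^{-\gamma\tau}.$$
*Then $P$ converges in $\overline\Omega$.*

*Proof.* Let $\Phi(\tau)$ and $G(\tau)$ be the value of $\varepsilon^{-1}\Phi_0+\Phi_1$ and the length of its gradient at $P(\tau)$. Then $\Phi$ is bounded, $G\lesssim\varepsilon^{-1}$, and $|\nabla\Phi_0(P)|\lesssim\varepsilon(1+G)$.

Let $\vartheta_0$ be a Łojasiewicz exponent of $\Phi_0$ at level $0$. Choose an integer $j\ge1$ with $2/j\le1/\vartheta_0-1$, and put $s=\varepsilon^{1/j}$. Then
$$\varepsilon^{-1}|\Phi_0(P)|\lesssim\varepsilon^{-1}|\nabla\Phi_0(P)|^{1/\vartheta_0}\lesssim s^2(1+G)^2.\tag{5.1}$$
The explicit dependence on $\tau$ contributes $\beta\varepsilon^{-1}\Phi_0(P)$ to $\Phi'$. So for large $\tau$,
$$\Phi'\le-\tfrac12G^2+C(\varepsilon^{-1}k_1+e^{-2\gamma\tau}+s^2).$$
Hence $\Phi$ has a limit $a$. For a small $\gamma'\in(0,\beta/j]$, we obtain $\int_\tau^\infty G^2\lesssim|\Phi-a|+e^{-2\gamma'\tau}$.

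Next, apply the Łojasiewicz inequality at level $a$ to the function $(P,s)\mapsto s^{-j}\Phi_0(P)+\Phi_1(P)$ on $\Omega\times(0,1)$. By (5.1), its $s$-derivative along the curve is $O(s)$ whenever $G\le1$. Thus $|\Phi-a|^\vartheta\lesssim G+s$ for large $\tau$, the case $G\ge1$ being trivial.

It follows that $M(\tau)=\int_\tau^\infty(G+e^{-\gamma'\tau'})^2d\tau'$ satisfies $M^\vartheta\lesssim(-M')^{1/2}$. Therefore $G\le(-M')^{1/2}\lesssim-M'M^{-\vartheta}$. So $G$ is integrable, and so is $P'$. $\square$

**Lemma 5.2.** *Suppose that $\mathfrak e$ is integrable and $t^\beta\zeta\to\ell$, with $0<D\beta<1$. Then*
$$t^{D\beta-1}\lambda_i^{2-D}\to-\frac{D-2}{1-D\beta}\,b_i(\ell).$$

*Proof.* Absorbing the error in (4.2) gives $\hat\zeta_i\sim\zeta_i\sim\lambda_i$ with $\frac d{dt}\log\hat\zeta_i=\zeta_i^{D-2}\sum_jA_{ij}[\vec z]\zeta_j^D$. Hence $\frac d{dt}\hat\zeta_i^{2-D}=-(D-2)(b_i(\ell)+o(1))t^{-D\beta}$, and we integrate. $\square$

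### 5.2. Dynamics in Case 1

Let $\beta=1/(m-2)$. By (4.8), $r\simeq t^{-\beta}$. By (4.2) and (4.9), $\mathfrak e$ is integrable and $|y|\lesssim t^{-\beta}$. With $\tau=\log t$ and $\mu=t^\beta\zeta$, we get
$$\frac{d\mu}{d\tau}=-\nabla_\mu\Big(H(\mu,0)-\frac\beta2|\mu|^2\Big)+O(tk+t^{-\beta}).$$
By (4.9), Lemma 5.1 applies on a bounded part of the open positive orthant, with $\Phi_0=0$, $\varepsilon=t^{-1/4}$ and $k_1=tk$. So $\mu\to\ell$.

Here $1-D\beta=(D-2)\beta$, so Lemma 5.2 gives $\mu_i^{2-D}\to-(m-2)b_i(\ell)$. This limit is finite, hence $\ell_i>0$. This proves (II).

### 5.3. Dynamics in Case 2

Let $\beta=1/(m-1)\le\frac14$ and $\varepsilon=t^{-\beta}$. Write $H_0=H(\cdot,0)$ and $H_1=\nabla_yH(\cdot,0)$.

**Lemma 5.3.** *We have $r\simeq h\simeq\varepsilon$ and $|y|\lesssim\varepsilon$.*

*Proof.* Let $\hat h=h+C\int_t^\infty k=h+o(r)$. If $C$ is large, then (4.6), (4.7) and (4.9) give $\frac d{dt}\hat h\le-\frac12r^{m-2}\Gamma^2<0$ for large $t$. Since $\hat h\to0$, it is positive. By (4.8), the quotient $q=\hat h/\hat r>0$ satisfies
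$$\dot q\le r^{m-1}\Big\{-\tfrac13(\Gamma/r)^2+2mq^2+o(1)q\Big\}.\tag{5.2}$$

*Lower bound for $q$.* By (4.7), there is $q_0>0$ such that $\dot q\le-cr^{m-1}$ whenever $q\le q_0$ and $t$ is large. If $q\le q_0$ at one large time, this persists, and so $\int^\infty r^{m-1}<\infty$. Then (4.8) gives $|\frac d{dt}\log\hat r|\lesssim r^{m-1}$, contradicting $r\to0$.

Thus $q>q_0$ for large $t$, and $\frac d{dt}\hat r\le-cr^m$. This yields $r\lesssim\varepsilon$ and $|y|\lesssim\int_t^\infty(r^m+k)\lesssim r$.

*Upper bound for $q$.* We now have $H_0(\omega)=\hat h+O(r)$. So $H_0(\omega)\simeq\hat h$ whenever $q$ exceeds a large constant. At such times, the Łojasiewicz inequality for $H_0$ gives
$$\hat h^{\vartheta}\lesssim|\nabla H_0(\omega)|\lesssim\Gamma+|h|+|y|\lesssim\Gamma+\hat h.$$
Since $\vartheta<1$ and $\hat h\to0$, we get $\Gamma\gg\hat h$, and (5.2) gives $\dot q<0$. Hence $q$ is bounded. Therefore $h\simeq r$ and $-\frac d{dt}\hat r\simeq\hat r^m$, which proves the lemma. $\square$

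**Convergence.** Put $P=(\mu,\xi)=(\zeta,y)/\varepsilon$ and $\tau=\log t$. By Lemma 5.3, $P$ is bounded, $|\mu|\gtrsim1$ and $H_0(\mu)=O(\varepsilon)$. By (4.9), $t\mathfrak e\lesssim tk+\varepsilon^{1/8}$; in particular, $\mathfrak e$ is integrable. Using $t\varepsilon^{m-1}=1$ and expanding (4.2) in $y$, we find
$$P'=-\nabla_P\Big(\varepsilon^{-1}H_0(\mu)+H_1(\mu)\cdot\xi-\frac\beta2|P|^2\Big)+O(tk+\varepsilon^{1/8}).$$
By (4.9) and $\beta\le\frac14$, Lemma 5.1 applies with $k_1=tk$. Hence $(\mu,\xi)\to(\ell,\xi^*)$ with $\ell\ne0$.

**Identification of the limit.** Up to an integrable error, $\xi'=\beta\xi-H_1(\mu)$. So $\beta\xi^*=H_1(\ell)$. Since $H_1(\ell)=-\sqrt{2\kappa_1/\kappa_0}\,(V_i(\ell))_i$, this is (1.4).

Lemma 5.2 gives $b_i(\ell)\le0$ and (1.5). In particular, if $b_i(\ell)\ne0$, then $\mu_i\simeq\varepsilon^{1/(D-2)}$. Therefore $\ell_ib_i(\ell)=0$, and
$$\sum_ib_i(\ell)\mu_i^D=O(\varepsilon^{D/(D-2)})=o(\varepsilon).\tag{5.3}$$
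Finally, let $X=\sum_i\ell_i^D\mu_i^{2-D}$, which tends to $|\ell|^2$. By (4.2),
$$\frac{X'}{2-D}=\beta X+\varepsilon^{-1}\sum_{i,j}A_{ij}[\vec z]\ell_i^D\mu_j^D+O(t\mathfrak e).$$
By (5.3), the middle term tends to $-mH_1(\ell)\cdot\xi^*$. Since $X$ converges and the error is integrable in $\tau$, we must have $\beta|\ell|^2=mH_1(\ell)\cdot\xi^*$. That is, $|\ell|^2=m(m-1)^2|H_1(\ell)|^2$, which is the last identity in (1.3). This proves (III) and completes the proof of Theorem 1.4. $\square$

### 5.4. Proof of Corollary 1.5

By Proposition 3.1 there is no balanced vector, so Theorem 1.4 applies. In regime (III), (1.3) shows that the support $\mathcal I$ of $\ell$ has at least two elements and is degenerate. By [KM, Lemmas 4.4 and 4.5], a degenerate set has at least four elements, and $\ker A_{\mathcal I}^*$ is one-dimensional if it has exactly four. In view of (1.5), it remains to treat $J=5$ with $\ell_5=b_5(\ell)=0$.

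In this case $(A_{i5}^*)_{i\le4}$ is orthogonal to $\ker A_{\mathcal I}^*$, so it lies in the range of $A_{\mathcal I}^*$. Hence there are $\gamma\in\mathbb R^5$ and $s\in\mathbb R$ with $\gamma_5=1$ and $A^*\gamma=(0,0,0,0,-s)$.

Let $X=\sum_i\gamma_i\zeta_i^{2-D}$. Then $X\sim\zeta_5^{2-D}\gg\varepsilon^{2-D}=t\varepsilon^{D+1}$. By (4.2) and $|y|\lesssim\varepsilon$,
$$\dot X=(D-2)s\zeta_5^D+o(X/t)+O(\mathfrak eX).$$
We absorb the last term and raise to the power $\frac{2D-2}{D-2}$. This gives $Y\sim\zeta_5^{4-N}$ with
$$\dot Y=(N-4)s(1+o(1))+o(Y/t).$$
If $s\le0$, then $Y\le t^{o(1)}$, contradicting $\zeta_5\lesssim\varepsilon$. So $s>0$, and integration gives $Y\sim(N-4)st$. Thus $\lambda_5\sim((N-4)st)^{-1/(N-4)}$. $\square$

## 6. Proof of Theorem 1.6 and Corollary 1.7

We now drop Assumption 1.2. Suppose that $u$ has a $W$-bubbling sequence in which either all signs are equal or $J=2$. In both situations the product $\iota_i\iota_j$, $i\ne j$, has a constant value $\sigma\in\{\pm1\}$.

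### 6.1. Closing the bootstrap

Let $T_n$ be the first time after $t_n$ at which $\|g\|_{\dot H^1}+R^{-1}$ reaches a small constant. Fix $t\in[t_n,T_n)$ and order the scales as $\lambda_1\ge\dots\ge\lambda_J$. Let $j<k$ be any pair with $R_{jk}=R$. By (2.6), for $l<i$,
$$2^i\sigma Q_{il}^0-2^l|Q_{li}^0|\gtrsim R_{il}^{-m}.$$
Summing over such pairs with $i\ge k$ and using (2.17), we get
$$R^{-m}\lesssim\sigma\sum_{i\ge k}2^iQ_i^0\lesssim\lambda_k\mathfrak d+R^{-m-3/2}.$$
Thus $R^{-m}\lesssim\lambda_k\mathfrak d$. Also $|\frac d{dt}\log R_{jk}|\lesssim\mathfrak d/\lambda_k$ by (2.17). Hence the locally Lipschitz function $R^{-m}$ satisfies $|\frac d{dt}R^{-m}|\lesssim\mathfrak d^2$ almost everywhere.

By Lemma 2.5, $T_n=\infty$ for large $n$, and $\|g\|_{\dot H^1}+R^{-1}\to0$ as $t\to\infty$. In particular, $\theta_i\to0$ and $\zeta_i\sim\lambda_i$. We record that
$$\mathfrak e_i\lesssim\mathfrak d^2+S/R+t^{-1}(\lambda_i/\sqrt t)^{9/20}.\tag{6.1}$$

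### 6.2. Equal signs

Proposition 2.6 gives $|\vec\lambda|+|\vec z|\lesssim t^{\nu/2}$, so $\mathfrak e_i\le L+o(S)$. Consider a pair with $\lambda_i\le\lambda_j$. By (2.6), either $Q_{ji}^0>0$ or $\lambda_j^{-2}|Q_{ji}^0|\le\frac38\lambda_i^{-2}Q_{ij}^0$. Summing (2.18) therefore gives
$$\frac d{dt}\sum_i\log\zeta_i\ge cS-L.$$
It follows that $\int^tS\lesssim\log t$ and $\prod_i\lambda_i\gtrsim1$. The second bound implies $\lambda_i\gtrsim t^{-(J-1)\nu/2}$ and $R_{ij}\lesssim t^{J\nu/2}$. Hence
$$S\gtrsim t^{-NJ\nu/2}=t^{-1/8},$$
which contradicts the first bound. This proves part 1 of Theorem 1.6.

### 6.3. Two bubbles

By part 1, the signs are opposite. Let $\zeta_-=\min\{\zeta_1,\zeta_2\}$, so that $S\simeq\zeta_-^{-2}R^{-m}$. By (2.6), (2.18) and (6.1), almost everywhere,
$$\tfrac d{dt}\log\zeta_-\le-cS+C\mathfrak d^2+Ct^{-1}(\zeta_-/\sqrt t)^{9/20}.$$
The last term is $o(1/t)$ by (2.15). Hence $\zeta_-\lesssim t^{1/4}$, so that term is in fact integrable. Absorbing the integrable terms and integrating, we obtain
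$$\int_t^\infty\zeta_-^sS\lesssim_s\zeta_-^s(t)\qquad\text{for every }s>0.\tag{6.2}$$
Taking $s=2$ shows that $R^{-m}$ is integrable. Proposition 2.6 then gives $\mathfrak e_i\lesssim L+S/R$ for $i=1,2$.

Let $\rho=\zeta_1+\zeta_2+|z_1-z_2|\simeq R\sqrt{\zeta_1\zeta_2}$. Then $\zeta_-/\rho\to0$ and $\rho/R\lesssim\sqrt{\rho\zeta_-}$. By (2.18),
$$|\dot\zeta_i|+|\dot z_i|\lesssim\zeta_-S+\rho(L+S/R)\lesssim\rho L+\sqrt{\rho\zeta_-}\,S.\tag{6.3}$$
Thus $|\frac d{dt}\sqrt\rho|\lesssim L\sqrt\rho+\sqrt{\zeta_-}\,S$. By Gronwall's lemma and (6.2),
$$\sup_{t'\ge t}\Big|\sqrt{\rho(t')/\rho(t)}-1\Big|\lesssim\int_t^\infty L+\sqrt{\zeta_-(t)/\rho(t)}\to0 .$$
So $\rho$ has a limit in $(0,\infty)$. The right side of (6.3) is then integrable, and all the parameters converge. This proves (1.2). After relabeling, $\lambda_1\to0$ and $\lambda_2\to\lambda^*\ge0$.

If $\lambda^*>0$, then $S\simeq\zeta_1^{D-2}$, and (2.4) and (2.18) give
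$$\dot\zeta_1/\zeta_1=-\big(\kappa_0W_{\lambda^*,z_2^*}(z_1^*)+o(1)\big)\zeta_1^{D-2}+O(L).$$
Integration yields (I).

If $\lambda^*=0$, then $|z_1^*-z_2^*|=\lim\rho>0$, so Assumption 1.2 holds. Regime (I) is impossible because both scales vanish. Corollary 1.5 leaves only (II). This proves part 2. $\square$

### 6.4. Proof of Corollary 1.7

Let $u\ge0$ be global. We first produce a $W$-bubbling sequence with $J\ge0$ positive bubbles. For $\dot H^1$-bounded solutions this is contained in [A]. The following argument, which is close to [I], needs no such bound.

The Giga–Kohn weighted energy of a global solution is nonnegative [GK]. At the critical exponent this means that, for all $t,s>0$,
$$\int\Big(\frac12|\nabla u(t)|^2-\frac{u(t)^{p+1}}{p+1}+\frac{u(t)^2}{2(p-1)s}\Big)e^{-|x|^2/4s}dx\ge0 .$$
Let $s\to\infty$. By Hardy's inequality and dominated convergence, $E[u(t)]\ge0$. So Section 2.2 applies.

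Choose $t_n\to\infty$ with $t_n\mathfrak d(t_n)^2\to0$, and set $w_n=w(t_n)$. Then
$$\|w_n\|_{L^2}\|\mathcal T(w_n)\|_{L^2}\to0,\qquad\text{hence}\qquad\|w_n\|_{\dot H^1}^2-\|w_n\|_{L^{p+1}}^{p+1}\to0.\tag{6.4}$$
Since $E[u(t_n)]$ is bounded and $v(t_n)\to0$, the sequence $w_n$ is bounded in $\dot H^1$.

By Gérard's profile decomposition [G], a subsequence of $w_n$ splits into asymptotically orthogonal rescaled profiles and a remainder that is small in $L^{p+1}$. Both $\|\cdot\|_{\dot H^1}^2$ and $\|\cdot\|_{L^{p+1}}^{p+1}$ are asymptotically additive in this splitting.

The scale of a nonzero profile is $O(\|w_n\|_{L^2})$, since otherwise the rescaled sequence would tend to zero in $L^2$ along a subsequence. By the first limit in (6.4), every profile is therefore stationary. It is nonnegative because $u\ge0$ and $v(t_n)\to0$, so it is a ground state by [CGS]. Hence there are only finitely many profiles, say $J$. The remainder tends to zero in $L^{p+1}$, and then in $\dot H^1$ by the second limit in (6.4). This gives the required sequence.

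Theorem 1.6 excludes $J\ge2$. If $J=0$, then $u(t)\to0$ by the small data theory. If $J=1$, we use the theorem of [CMR]: a solution starting close to a ground state in $\dot H^1$ blows up in finite time, tends to zero, or converges to a ground state. Since $u$ is global and $E[u(t)]\to E[W]$, only the last alternative is possible. $\square$
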